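# A short proof that almost Gallai colourings have O(n log n) rainbow triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\tau_3(n)$ be the largest number of rainbow triangles in an edge-colouring of $K_n$ in which no two rainbow triangles share an edge. Grebennikov, Mattos and Szabó proved that $(\frac12-o(1))\,n\log n\le\tau_3(n)\le O(n^{\sqrt2}\log n)$, and conjectured that $\tau_3(n)=O(n\log n)$. We give a short, elementary and self-contained proof of their theorem, which also proves their conjecture.

## 1. Introduction

A triangle in an edge-coloured graph is *rainbow* if its edges have three different colours. An edge-colouring of $K_n$, with any number of colours, is *almost Gallai* if every edge lies in at most one rainbow triangle. Let $\tau_3(n)$ be the maximum number of rainbow triangles in such a colouring. Logarithms are in base 2.

**Previous results.** Grebennikov, Mattos and Szabó introduced this problem. Their main theorem [1, Theorem 1.2] states that
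$$\left(\tfrac12-o(1)\right)n\log n\;\le\;\tau_3(n)\;\le\;O\big(n^{\sqrt2}\log n\big),$$
and that three colours suffice for the lower bound. They conjectured that the upper bound can be improved to $O(n\log n)$. I know of no later improvement and no other proof.

**Theorem.** *For all $n\ge 2$,*
$$\tfrac12\, n\log n-O(n)\;\le\;\tau_3(n)\;\le\;527\,n\log n,$$
*and three colours suffice for the lower bound. In particular, $\tau_3(n)=\Theta(n\log n)$.*

**What is new.** The upper bound and its proof are new. We order the vertices arbitrarily. In each rainbow triangle we select one edge, using the first vertex that does not see the whole triangle in a single colour. We then show that the selected edges of each colour have a sparse cut inside every vertex set, which gives the bound at once.

The proof in [1] is a recursion with a balanced and an unbalanced case. It uses an isoperimetric inequality for hypercube-like graphs, two random sparsifications, a double count of quadruples, and a minimal-counterexample analysis of two-coloured tripartite graphs. Here these are replaced by two short lemmas and a one-line induction. We have not optimised the constant.

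**What is borrowed.** The lower-bound construction, the reduction to three colours, and the use of the three colour neighbourhoods of a vertex together with observation (M) below all come from [1]. Our Lemma 1 plays the role of [1, Lemma 6.1], but has a different statement and proof. The final induction is the standard one behind the edge-isoperimetric inequality for the hypercube (compare [1, Lemma 5.1]). Everything we use is proved below.

## 2. The view from one vertex

In Sections 2 and 3 we fix an almost Gallai colouring of $K_n$ with the three colours red, blue and green. Write $N_R(v),N_B(v),N_G(v)$ for the colour neighbourhoods of a vertex $v$. We use the following observation repeatedly.

> **(M)** For every vertex $v$, the green edges between $N_R(v)$ and $N_B(v)$ form a matching.

Indeed, two such edges with a common end $u$ would give two rainbow triangles on the edge $vu$.

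Now fix $v$. For vertices $a,b$ in different colour neighbourhoods of $v$, draw an arc $a\to b$ if $ab$ has the same colour as $va$. If $vab$ is not rainbow, then exactly one of $a\to b$ and $b\to a$ holds.

A directed triangle $a\to b\to c\to a$ has one vertex in each neighbourhood, so it is rainbow. It visits the three neighbourhoods in one of two cyclic orders, which we call its *direction*.

**Lemma 1.** *Every directed triangle $T$ has a vertex that lies in at most 36 directed triangles with the same direction as $T$.*

*Proof.* Suppose that $T$ is a counterexample. Write it as $x_0\to x_1\to x_2\to x_0$, and let $V_i$ be the colour neighbourhood of $v$ containing $x_i$. Indices are taken modulo 3.

Start with the set $W=T\cup\{v\}$, whose only rainbow triangle is $T$. For $i=0,1,2$ in turn, we add two vertices to $W$ as follows. Call a vertex *forbidden* if it lies in $W$ or forms a rainbow triangle with two vertices of $W$. As $|W|\le 8$, at most $8+\binom82=36$ vertices are forbidden. The rainbow triangles through $x_i$ are disjoint apart from $x_i$. So, by assumption, there is a directed triangle
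$$T_i:\quad x_i\to y_i\to z_i\to x_i,\qquad y_i\in V_{i+1},\ z_i\in V_{i+2},$$
in which neither $y_i$ nor $z_i$ is forbidden. Add $y_i$ and $z_i$ to $W$. Any new rainbow triangle in $W$ contains both of them, and therefore equals $T_i$.

At the end, the only rainbow triangles in $W$ are $T,T_0,T_1,T_2$. None of them contains $v$, so any two vertices of $W$ in different sets $V_j$ are joined by an arc. Hence, if $a\to b\to c$ is a path in $W$ that meets all three sets $V_j$, and $abc$ is not one of these four triangles, then $a\to c$. Apply this rule four times:
$$\begin{aligned}
z_i\to x_i\to x_{i+1}&\quad\text{gives}\quad z_i\to x_{i+1},\\
x_{i+1}\to x_{i+2}\to y_{i+2}&\quad\text{gives}\quad x_{i+1}\to y_{i+2},\\
z_i\to x_{i+1}\to y_{i+2}&\quad\text{gives}\quad z_i\to y_{i+2},\\
y_i\to z_i\to y_{i+2}&\quad\text{gives}\quad y_i\to y_{i+2}.
\end{aligned}$$
This holds for every $i$. So $y_0\to y_2\to y_1\to y_0$ is a fifth rainbow triangle in $W$, a contradiction. ∎

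## 3. Pivots, bases and sparse cuts

Order the vertices arbitrarily. The *pivot* of a rainbow triangle $T$ is the first vertex $v$ such that $T$ is contained in none of $N_R(v),N_B(v),N_G(v)$. It exists, because every vertex of $T$ has this property. Using the pivot $v$, we select one edge of $T$, called its *base*. There are three types.

**(a) $v\in T$.** The base is the edge opposite $v$.

**(b) $T=xyz$, where $x,y\in N_p(v)$ and $z\in N_q(v)$ for colours $p\ne q$.** The base is $xy$.

The triangles $vzx$ and $vzy$ each share an edge with $T$, so they are not rainbow. Thus one of $zx,zy$ has colour $p$, the other has colour $q$, and the base has the third colour.

**(c) $T$ has one vertex in each colour neighbourhood of $v$.**

No edge of $T$ forms a rainbow triangle with $v$, so all three edges are arcs with respect to $v$. Two arcs with the same tail have the same colour, so $T$ is a directed triangle. Choose a vertex $x$ of $T$ as in Lemma 1. The base is the edge of $T$ directed into $x$.

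Distinct rainbow triangles have distinct bases, so we may speak of the pivot and the type of a base. No base contains its own pivot.

Let $H$ be the graph formed by the green bases. From the definitions, an edge of $H$ with pivot $v$

- joins $N_R(v)$ to $N_B(v)$ if it has type (a);
- lies inside $N_R(v)$ or inside $N_B(v)$ if it has type (b);
- is an arc from $N_G(v)$ to $N_R(v)\cup N_B(v)$ if it has type (c).

Given a vertex set $X$, call a subset $S\subseteq X$ *thin* if each vertex of $S$ has at most 39 $H$-neighbours in $X\setminus S$.

**Lemma 2.** *If $H[X]$ has an edge, then $X$ has two disjoint non-empty thin subsets.*

*Proof.* Let $v$ be the earliest of the pivots of the edges of $H[X]$, and put $X_p=X\cap N_p(v)$ for each colour $p$. If an edge of $H[X]$ is not contained in a single $X_p$, then its pivot is no later than $v$, and so equals $v$. In particular, no edge of $H[X]$ contains $v$. We first show:

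$$\text{for } p\in\{R,B\},\text{ each } x\in X_p \text{ has at most 37 } H\text{-neighbours in } X\setminus X_p. \tag{1}$$

By symmetry, let $x\in X_R$. By (M), $x$ has at most one $H$-neighbour in $X_B$. Each edge of $H$ between $x$ and $X_G$ has pivot $v$ and type (c), and is directed into $x$. The triangles of these edges all have the direction $N_G(v)\to N_R(v)\to N_B(v)$, and in each of them $x$ is the vertex chosen by Lemma 1. So there are at most 36 such edges, which proves (1).

**Case 1: some $z\in N_B(v)$ sends both a red and a blue edge to $X_R$, or some $z\in N_R(v)$ sends both a red and a blue edge to $X_B$.**

By symmetry, assume the former. (The vertex $z$ need not lie in $X$.) The sets
$$S_1=X_R\cap N_R(z),\qquad S_2=X_R\cap N_B(z)$$
are disjoint and non-empty. By (M) applied to $v$, the vertex $z$ sends at most one green edge to $X_R$, so at most one vertex of $X_R$ lies outside $S_1\cup S_2$. By (M) applied to $z$, the green edges between $S_1$ and $S_2$ form a matching. Together with (1), this shows that each vertex of $S_j$ has at most $37+1+1$ $H$-neighbours in $X\setminus S_j$. So $S_1$ and $S_2$ are thin.

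**Case 2: there is no such $z$.**

Take an edge of $H[X]$ with pivot $v$. It does not have type (b), since the third vertex of its triangle would then put us in Case 1. Hence at least two of $X_R,X_B,X_G$ are non-empty. By (1), $X_R$ and $X_B$ are thin, so it suffices to show that $X_G$ is thin.

Suppose that $y\in X_G$ has an $H$-neighbour $x\in X_R$. Then $yx$ has pivot $v$ and type (c), so its triangle is $y\to x\to z\to y$ for some $z\in N_B(v)$. Here $zx$ is red and $zy$ is blue.

Let $x'\in X_R$ be any other $H$-neighbour of $y$. The edge $zx'$ is not blue, because we are not in Case 1. It is not red, because $zyx'$ would then be a second rainbow triangle on $zy$. So $zx'$ is green, and by (M) there is at most one such $x'$.

Thus $y$ has at most two $H$-neighbours in $X_R$ and, by symmetry, at most two in $X_B$. So $X_G$ is thin. ∎

## 4. Proof of the theorem

**Upper bound.** First consider three colours, with $H$ as above. We show by induction that every set $X$ of $k\ge1$ vertices spans at most $39k\log k$ edges of $H$. We may assume that $H[X]$ has an edge. The smaller of the two sets given by Lemma 2 has size $s$ with $1\le s\le k/2$. Applying the induction hypothesis to this set and to its complement in $X$, we get
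$$e(H[X])\le 39s+39s\log s+39(k-s)\log(k-s)\le 39k\log k,$$
because $1+\log s\le\log k$.

So there are at most $39n\log n$ green bases. The definition of a base treats the three colours alike, so the same bound holds for red bases and for blue bases. Hence there are at most $117\,n\log n$ rainbow triangles.

Now take an almost Gallai colouring with any number of colours. Replace each colour by red, blue or green, independently and uniformly at random. This creates no new rainbow triangle, so the resulting colouring is almost Gallai. Each rainbow triangle stays rainbow with probability $2/9$. Therefore
$$\tau_3(n)\le\tfrac92\cdot117\,n\log n\le527\,n\log n.$$

**Lower bound.** We use the construction of [1], with a shorter count. Let $m=\lceil\log n\rceil$ and $N=n-m$. The vertices are the integers in $L=\{0,\dots,N-1\}$, written with binary digits numbered $0,\dots,m-1$, together with $m$ further vertices $a_0,\dots,a_{m-1}$. Colour the edges as follows.

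- An edge inside $L$ is green if its ends differ in exactly one digit.
- An edge $a_iu$ with $u\in L$ is blue if digit $i$ of $u$ is 1.
- All other edges are red.

A rainbow triangle needs both a green and a blue edge. So the rainbow triangles are exactly the triples $\{a_i,u,w\}$ in which $u,w\in L$ differ in digit $i$ only. Any two vertices of such a triple determine the third, so the colouring is almost Gallai.

The set $L$ contains $\lfloor N/2^{i+1}\rfloor$ complete blocks of the form $[j2^{i+1},(j+1)2^{i+1})$. Each block contains $2^i$ pairs that differ in digit $i$ only. Since $2^m<2n$, the number of rainbow triangles is at least
$$\sum_{i=0}^{m-1}2^i\left\lfloor \frac{N}{2^{i+1}}\right\rfloor\;\ge\;\frac{mN}{2}-2^m\;\ge\;\frac12\,n\log n-O(n).\qquad∎$$

The theorem determines the order of $\tau_3(n)$. It leaves open whether $\tau_3(n)=(\frac12+o(1))\,n\log n$.

## Reference

[1] A. Grebennikov, L. Mattos and T. Szabó, *On almost Gallai colourings in complete graphs*, arXiv:2503.17334 (2025).
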